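\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rpt}{\mathbb{RP}^2}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\no}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\sing}{Sing}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{defn}[lem]{Definition}

\title[Persistent singular sets without minimizing cones]{A short proof that mod $2$ area-minimizing submanifolds are not generically smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhenhua Liu recently proved that, in dimension $d\ge3$ and codimension at least $2$, there are open sets of Riemannian metrics for which all mod $2$ area-minimizing representatives of a homology class have singular sets of dimension at least $d-3$. We give a short proof that uses no area-minimizing cone. It yields the bound $d-3$ for every non-zero class, whether or not the class has a smooth representative.
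\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed smooth manifold of dimension $d+c$, orientable or not, and let $[\Si]\in H_d(M,\Z/2\Z)$. The work of Federer and Fleming \cite{FF,Fl,Fe70} gives the following:
\begin{quote}
\emph{For each Riemannian metric, $[\Si]$ contains a cycle of least area, and any such cycle is smooth off a closed set of dimension at most $d-2$.}
\end{quote}
Yau \cite[Problem 108]{Yau} and White \cite[Problem 5.16]{GMT} asked whether the singularities of minimizers survive a generic change of metric. They do not for surfaces \cite{Wh} or for hypersurfaces of low dimension. We refer to \cite{Liu} for the history and the precise statements.

In the opposite direction, Liu found persistent singularities in many dimensions and codimensions \cite{Liu0}, and then, with mod $2$ coefficients, for all $d\ge3$ and $c\ge2$ \cite{Liu}. The purpose of this note is to give a simpler proof of the latter theorem, in a slightly stronger form.

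\begin{thm}\label{main}
Let $d\ge3$, $c\ge2$ and $[\Si]\ne0$. There is a non-empty open set $\Om_{[\Si]}$ of smooth Riemannian metrics on $M$ such that, for each metric in $\Om_{[\Si]}$, every area-minimizing cycle $T$ in $[\Si]$ satisfies
\[
\hm^{d-3}(\sing T)>0.
\]
In particular, $\sing T$ is non-empty and has Hausdorff dimension at least $d-3$.
\end{thm}

This contains both assertions of \cite[Theorem 1]{Liu}. There the bound $d-3$ is obtained when $[\Si]$ has a smoothly embedded representative, and the bound $0$ otherwise.

Liu's proof has two long parts. The first shows that the cone over the Veronese $\rpt$ is area-minimizing, by means of a new minimality criterion and a sharp inequality for coherent states. The second glues metrics so that a cycle modelled on this cone becomes the unique minimizer in $[\Si]$. Bernstein and Ketover \cite{BK} have since given another proof that the cone is minimizing. Carlotto, Li and Wang \cite{CLW} have shown by perturbation theory that the suspension of the Veronese surface persists as a singular minimal submanifold of $S^5$.

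We need neither part. A cycle does not have to be minimizing, or even stationary, for minimizers to follow it closely along its regular set. A homological condition is enough.

\begin{defn}
A cycle $Z$ is \emph{rigid} if no other cycle homologous to $Z$ is supported in $\supp Z$.
\end{defn}

\begin{thm}\label{follow}
Let $Z\in[\Si]$ be rigid with $\hm^d(\sing Z)=0$, and let $Q\subset\reg Z$ be compact. There are an open set $W$ with $Q\subset W\subset M\setminus\sing Z$, and non-empty open sets of metrics $\Om_1,\Om_2,\dots$, with the following property. Whenever $h_j\in\Om_j$ and $T_j$ is area-minimizing in $[\Si]$ for $h_j$,
\begin{enumerate}
\item\label{f1} each neighborhood of $\supp Z$ contains $\supp T_j$ for large $j$;
\item\label{f2} $T_j$ converges graphically to $Z$ in $W$ (Definition \ref{graphical}).
\end{enumerate}
\end{thm}

\subsection{Plan of the proof}
There are three steps.
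\begin{enumerate}
\item Find a rigid $Z\in[\Si]$ that in one chart is $C\times\R^{d-3}$, where $C$ is the cone over an embedded $\rpt$. No geometric condition is placed on the embedding.
\item Prove Theorem \ref{follow}, by making the metric large away from $Z$ while keeping it fixed near $Q$.
\item Take $Q=\rpt\times\overline{B}{}^{d-3}$, at distance $1$ from the axis of $C\times\R^{d-3}$. The three-dimensional slices of $T_j$ then have boundary $\rpt$, so almost all of them contain a singular point of $T_j$.
\end{enumerate}

The idea of inserting a cone over $\rpt$ and the slicing argument of the third step are Liu's \cite{Liu0,Liu}. Non-bounding links were used earlier by Haskins and Pacini \cite{HP}. Enlarging the metric away from a cycle and confining minimizers by monotonicity is due to Zhang \cite[Theorem 4.1]{Zh}. Metrics pulled back by retractions appear in \cite{Zh} and \cite{Liu}. What we add is Theorem \ref{follow} and the observation that it suffices. No result of these papers is assumed.

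\subsection{Overview of the paper}
Section \ref{basic} lists the classical facts that we use. Sections \ref{rep}, \ref{metrics} and \ref{end} carry out the three steps. Section \ref{disc} compares the two proofs.

\section{Basic definitions}\label{basic}
\subsection{Conventions}
A mod $2$ current of finite mass is a $d$-rectifiable set of finite area, taken up to $\hm^d$-null sets, and addition is symmetric difference. A \emph{cycle} is such a current with zero boundary. We write $\no{T}_g$ for its area measure in the metric $g$, $\ms_g(T)$ for its total area and $\supp T$ for the support of $\no{T}_g$. The set $\reg T$ consists of the points of $\supp T$ near which $T$ is a smooth embedded submanifold, and $\sing T=\supp T\setminus\reg T$. The space of metrics has the $C^\infty$ topology.

\begin{defn}\label{graphical}
Let $R$ be a properly embedded $d$-dimensional submanifold of a manifold $W$. We say that $T_j$ \emph{converges graphically} to $R$ in $W$ if every open $R'\Subset R$ has an open tubular neighborhood in which, for large $j$, $T_j$ is the graph of a smooth normal section over $R'$, and these sections tend to $0$ in $C^1$.
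\end{defn}

\subsection{Four facts about mod $2$ currents}
For the first three facts see \cite{Fl}, \cite[4.2.26 and Section 4.4]{Fe} and \cite{DH}.

\begin{fact}[Compactness]\label{compact}
Cycles modulo boundaries form the group $H_d(M,\Z/2\Z)$, and a simplicial cycle of a smooth triangulation represents its simplicial class. A sequence of cycles $T_j\in[\Si]$ of bounded area has a subsequence converging in the flat topology to a cycle $T\in[\Si]$. Along this subsequence, $\no{T}_g(O)\le\liminf\no{T_j}_g(O)$ for every open set $O$.
\end{fact}

\begin{fact}[Pushforward]\label{push}
Let $F:M\to M$ be smooth and homotopic to the identity, and let $T$ be a cycle. Then $F_\#T$ is a cycle homologous to $T$ and supported in $F(\supp T)$. If $F^*g_0\le a^2g$ for metrics $g_0,g$ and a continuous function $a\ge0$, then $\ms_{g_0}(F_\#T)\le\int a^d\,d\no{T}_g$.
\end{fact}

\begin{fact}[Constancy]\label{const}
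Let $N$ be a connected, properly embedded $d$-dimensional submanifold of an open set $O\subset M$. If $T$ is a cycle and $O\cap\supp T\subset N$, then the restriction of $T$ to $O$ is either $0$ or $N$.
\end{fact}

An area-minimizing cycle is stationary as a multiplicity one varifold, because isotopies preserve its class. So the last fact applies to it.

\begin{fact}[Monotonicity and Allard's theorem]\label{allard}
Let $h_j$ be metrics on a manifold $W$ that converge locally smoothly to a metric $h$, and let $T_j$ be stationary in $(W,h_j)$.
\begin{enumerate}
\item\label{a1} If $\ms_{h_j}(T_j)\to0$, then each compact subset of $W$ misses $\supp T_j$ for large $j$.
\item\label{a2} If $\no{T_j}_{h_j}\to\no{R}_h$ weakly, where $R$ is a properly embedded smooth submanifold with multiplicity one, then $T_j$ converges graphically to $R$ in $W$.
\end{enumerate}
\end{fact}
These are the usual sequential forms of the monotonicity formula and the regularity theorem \cite[Sections 5 and 8]{Al}, \cite[Sections 17 and 24]{Si}, the graphs being smooth by elliptic regularity. The references treat varifolds of bounded mean curvature in Euclidean space. This covers converging metrics, since locally the $h_j$ are induced by embeddings into one Euclidean space that converge in $C^2$ \cite{Gu}.

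\section{Constructing a singular representative of $[\Si]$}\label{rep}
\begin{lem}\label{cycle}
Let $d\ge3$, $c\ge2$ and $[\Si]\ne0$. There is a rigid cycle $Z\in[\Si]$ with $\hm^d(\sing Z)=0$, and a coordinate chart
\[
B=\{(w,z)\in\R^{c+3}\times\R^{d-3}:|w|<2,\ |z|<2\}
\]
of $M$ in which $Z=C\times\R^{d-3}$. Here $C$ is the cone over a smooth submanifold $P\cong\rpt$ of the unit sphere of $\R^{c+3}$.
\end{lem}

\subsection{A plane with a shrinking cross-cap}
Since $c\ge2$, we can embed $\rpt$ in $S^{c+2}$. Deform it to agree with a great $2$-sphere near one point, project stereographically from that point, and rescale. This gives a properly embedded surface $L\subset\R^{c+2}$, diffeomorphic to $\rpt$ minus a point, that agrees with a linear plane $\R^2$ on $\{|x|\ge1\}$. Define
\[
C=\{(tx,t):x\in L,\ t>0\}\cup\big(\R^2\times(-\infty,0]\big)\subset\R^{c+2}\times\R.
\]
This closed cone is smooth on $\{t>0\}$ and agrees with $\R^2\times\R$ on $\{|x|>t\}$, so it is smooth away from $0$. Its link $P$ is the union of a copy of the M\"obius band $L\cap\{|x|\le2\}$ and a disc. Thus $P\cong\rpt$.

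Now set
\[
X=\{(x,y)\in\R^{c+2}\times\R^{d-2}:(x,1-|y|^2)\in C\},\qquad E=\{x=0,\ |y|=1\}.
\]
We record three properties of $X$.
\begin{itemize}
\item On $\{|x|>1-|y|^2\}$, and so outside the closed unit ball, $X$ agrees with $\R^d=\R^2\times\R^{d-2}$. On $\{|y|<1\}$ it is the image of $L\times\{|y|<1\}$ under the diffeomorphism $(x,y)\mapsto((1-|y|^2)x,y)$. Hence $X\setminus E$ is a smooth submanifold.
\item Near a point of $E$, complete $t=1-|y|^2$ to coordinates $(t,z)$ on $\R^{d-2}$ centered at that point. With $w=(x,t)$ we have $X=C\times\R^{d-3}$. Hence $X$ has locally finite area and no boundary mod $2$. After a dilation, this chart contains $B$.
\item $X\setminus E$ is connected. Indeed, its fiber over $y$ is a dilate of $L$, a punctured plane or a plane. Each fiber is therefore connected and meets the connected set $\{x_0\}\times\R^{d-2}\subset X\setminus E$, where $x_0\in\R^2$ is a fixed point with $|x_0|=2$.
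\end{itemize}

\subsection{Proof of Lemma \ref{cycle}}
Fix a smooth triangulation of $M$. Among the simplicial cycles in $[\Si]$, choose one with the fewest simplices, say $Z_0=\Delta_1+\dots+\Delta_m$, where the $\Delta_i$ are open $d$-simplices. We have $m\ge1$ because $[\Si]\ne0$.

Take a chart $V\cong\R^{d+c}$ around a point of $\Delta_1$ in which $\supp Z_0\cap V=\Delta_1\cap V=\R^d$. Replace this $\R^d$ by $X$, that is, put
\[
Z=Z_0+(X+\R^d).
\]
The cycle $X+\R^d$ is compactly supported in $V$, so it is a boundary and $Z\in[\Si]$. The chart $B$ was found above.

Let $\Delta_1'=(\Delta_1\setminus V)\cup(X\setminus E)$. It is connected, being the union of two overlapping connected sets: $X\setminus E$, and $\Delta_1$ minus the closed unit disc of $\R^d$. So $\Delta_1',\Delta_2,\dots,\Delta_m$ are disjoint connected submanifolds. They are relatively open in $\supp Z$ and cover it up to an $\hm^d$-null set. In particular $\hm^d(\sing Z)=0$.

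Let $T\in[\Si]$ be a cycle supported in $\supp Z$. By Fact \ref{const}, $T$ is the sum of some of these $m$ pieces. If $\Delta_1'$ is among them, change it back to $\Delta_1$ by adding the boundary $X+\R^d$. In either case we get a simplicial cycle in $[\Si]$ with as many simplices as $T$ has pieces. By the choice of $Z_0$, all $m$ pieces occur. So $T=Z$, and $Z$ is rigid.\qed

\section{Making minimizers follow a rigid cycle}\label{metrics}
In this section we prove Theorem \ref{follow}. We write $Z$ also for $\supp Z$. Embed $M$ in a Euclidean space and let $g_0$ be the induced metric. Fix a smooth function $\varphi\ge0$ on $M$ whose zero set is $Z$ \cite[Theorem 2.29]{Lee}.

\subsection{A metric adapted to a retraction}
Let $U$ be a tubular neighborhood of $\reg Z$ in $M\setminus\sing Z$, identified with the normal bundle of $\reg Z$. Choose $u,\chi\in C_c^\infty(U,[0,1])$ such that $u=1$ on an open set $W\supset Q$ and $\chi=1$ on $\supp u$. Using scalar multiplication in the fibers, define
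\[
F(p)=(1-\chi(p))\,p\quad\text{for }p\in U,\qquad F(p)=p\quad\text{for }p\notin U.
\]
The map $F$ is smooth and homotopic to the identity. It fixes $Z$ pointwise, and it maps the compact set
\[
K=Z\cup\supp u
\]
into $Z$. Regard tangent vectors $\xi$ of $M$ as Euclidean vectors, and set
\[
g(\xi,\xi)=(1+\varphi)\big(|dF(\xi)|^2+|\xi-dF(\xi)|^2\big).
\]
The two squares vanish together only for $\xi=0$, so $g$ is a Riemannian metric. It agrees with $g_0$ on vectors tangent to $\reg Z$, and $F^*g_0\le(1+\varphi)^{-1}g$.

\begin{lem}\label{unique}
If a cycle $T\in[\Si]$ is supported in $K$ and $\ms_g(T)\le\ms_g(Z)$, then $T=Z$.
\end{lem}
\begin{proof}
The cycle $F_\#T$ lies in $[\Si]$ and is supported in $Z$, so it equals $Z$ by rigidity. By Fact \ref{push},
\[
\ms_g(T)\le\ms_g(Z)=\ms_{g_0}(F_\#T)\le\int(1+\varphi)^{-d/2}\,d\no{T}_g.
\]
Hence $\varphi=0$ almost everywhere on $T$. So $T$ is supported in $Z$, and rigidity gives $T=Z$.
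\end{proof}

\subsection{Making the metric large off $K$}
Define
\[
v_j=u+(1-u)e^{-j\varphi},\qquad g_j=v_j^{-2}g.
\]
Then $0<v_j\le1$, with $v_j=1$ on $Z\cup W$, and $v_j\to u$ locally smoothly on $M\setminus Z$. With $C^j$ norms taken with respect to $g_0$, let
\[
\Om_j=\{h:\ h-g_j\text{ is positive definite and }\no{h-g_j}_{C^j}<1/j\}.
\]
This is a non-empty open set of metrics. Let $h_j\in\Om_j$, let $T_j$ be area-minimizing in $[\Si]$ for $h_j$, and write $\mu_j=\no{T_j}_{h_j}$.

\begin{lem}\label{measures}
The measures $\mu_j$ converge weakly to $\no{Z}_g$.
\end{lem}
\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. Since $h_j\ge g_j$, we have
\begin{equation}\label{lower}
\no{T_j}_g\le v_j^d\,\mu_j\le\mu_j.
\end{equation}
Since $T_j$ is minimizing, $g_j=g$ at points of $Z$, and $h_j-g_j\to0$ uniformly, we also have
\begin{equation}\label{upper}
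\mu_j(M)\le\ms_{h_j}(Z)\longrightarrow\ms_g(Z).
\end{equation}
By Fact \ref{compact}, a subsequence of $T_j$ converges to a cycle $T\in[\Si]$ with $\ms_g(T)\le\ms_g(Z)$. On $M\setminus K$ the functions $v_j$ tend to $0$ locally uniformly, so \eqref{lower} and lower semicontinuity show that $T$ is supported in $K$. By Lemma \ref{unique}, $T=Z$.

Lower semicontinuity and \eqref{lower} now give $\no{Z}_g(O)\le\liminf\mu_j(O)$ for every open set $O$. Together with the bound \eqref{upper} on the total masses, this implies weak convergence.
\end{proof}

\subsection{Proof of Theorem \ref{follow}}
On $W$ we have $g_j=g$, so $h_j\to g$ smoothly there. Conclusion \eqref{f2} follows from Lemma \ref{measures} and Fact \ref{allard}\eqref{a2}.

Suppose that conclusion \eqref{f1} fails. Then, along a subsequence, there are points $p_j\in\supp T_j$ converging to a point $p\notin Z$. Work in a small coordinate ball $A$ around $p$ whose closure misses $Z$. Then $\mu_j(A)\to0$ by Lemma \ref{measures}, and each derivative of $v_j$ is bounded on $A$ uniformly in $j$. We rescale by $\lambda_j=v_j(p_j)\in(0,1]$, setting
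\[
\rho_j(y)=p_j+\lambda_jy,\qquad a_j=\lambda_j^{-1}\,v_j\circ\rho_j.
\]
We have $a_j(0)=1$, and for each $k\ge1$ the derivatives $D^ka_j=\lambda_j^{k-1}(D^kv_j)\circ\rho_j$ are uniformly bounded. So there is a ball $D$ around $0$, independent of $j$, such that $\rho_j(D)\subset A$ and $\frac12\le a_j\le2$ on $D$ for large $j$. The metrics
\[
\rho_j^*g_j=a_j^{-2}\sum_{k,l}(g_{kl}\circ\rho_j)\,dy^k\,dy^l
\]
are therefore uniformly positive definite on $D$, with uniformly bounded derivatives of each order. Also $\rho_j^*(h_j-g_j)\to0$ smoothly, as $\lambda_j\le1$. Thus a subsequence of $\rho_j^*h_j$ converges smoothly to a Riemannian metric on $D$.

The currents $\rho_j^{-1}(T_j)$ are stationary in $(D,\rho_j^*h_j)$, their supports contain $0$, and their areas are at most $\mu_j(A)\to0$. This contradicts Fact \ref{allard}\eqref{a1}.\qed

\section{Proof of Theorem \ref{main}}\label{end}
Take $Z$, $P$ and the chart $B$ from Lemma \ref{cycle}, and put
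\[
Y=\{|w|=1,\ |z|\le1\},\qquad Q=Y\cap\supp Z=P\times\{|z|\le1\}.
\]
Let $W$ and $\Om_j$ be given by Theorem \ref{follow}. We claim that one of the $\Om_j$ can serve as $\Om_{[\Si]}$. If not, then for every $j$ there are a metric $h_j\in\Om_j$ and an $h_j$-minimizer $T_j\in[\Si]$ with
\begin{equation}\label{null}
\hm^{d-3}(\sing T_j)=0.
\end{equation}

\subsection{The boundaries of the slices}
For small $\epsilon>0$, the set
\[
R'=\{(rp,z):p\in P,\ |r-1|<\epsilon,\ |z|<1+\epsilon\}
\]
is an open neighborhood of $Q$ in $\reg Z$ with compact closure in $W$. By Theorem \ref{follow}\eqref{f2}, it has a tubular neighborhood $O$ in which $T_j$ is, for large $j$, the image of a smooth embedding $e_j:R'\to O$. These embeddings converge in $C^1$ to the inclusion. The compact set $Y\setminus O$ misses $\supp Z$, so by Theorem \ref{follow}\eqref{f1} it misses $\supp T_j$ for large $j$.

Let $G(w,z)=(|w|,z)$. In the coordinates $(p,r,z)$ on $R'$, the maps $G\circ e_j$ converge in $C^1$ to the projection $(p,r,z)\mapsto(r,z)$. By the inverse function theorem, for large $j$ and all $|z|\le1$, the point $(1,z)$ is a regular value of $G\circ e_j$ and its preimage is a graph over $P$. Fix such a $j$ and write $T=T_j$. We have shown that $Y\cap\supp T\subset\reg T$, that $G|_{\reg T}$ is a submersion at the points of $Y\cap\supp T$, and that
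\begin{equation}\label{link}
\supp T\cap\big(\{|w|=1\}\times\{z\}\big)\cong\rpt\qquad\text{for all }|z|\le1.
\end{equation}

\subsection{Wrapping up the proof}
Let $\pi(w,z)=z$. By \eqref{null} and Sard's theorem, almost every $z$ in the unit ball of $\R^{d-3}$ lies outside $\pi(B\cap\sing T)$ and is a regular value of $\pi$ on $B\cap\reg T$. (When $d=3$, \eqref{null} says that $\sing T$ is empty, and the single point of $\R^0$ has both properties.) For such a $z$, the slice
\[
N=\supp T\cap\big(\{|w|\le1\}\times\{z\}\big)
\]
is a compact smooth $3$-manifold whose boundary is the surface \eqref{link}. But the Euler characteristic of the boundary of a compact $3$-manifold is twice that of the manifold, while the Euler characteristic of $\rpt$ is $1$. This contradiction proves Theorem \ref{main}.\qed

\section{Discussions}\label{disc}
\subsection{Why the cone need not be minimizing}
The obstruction is read off on $Y$, at a positive distance from the axis of $C\times\R^{d-3}$. Closer to the axis, the minimizers are free to differ from $Z$. They must only be kept from sending thin tubes through $Y$, since a second copy of $\rpt$ in \eqref{link} would cancel the obstruction. This is the purpose of the conformal factor $v_j^{-2}$. Away from $Z$ the functions $v_j$ have uniformly bounded derivatives, so the metrics $g_j$ have uniformly bounded geometry there even where they blow up. Every such tube therefore costs a definite amount of area.

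\subsection{What the argument does not give}
We do not identify the minimizers or their tangent cones. In particular, we do not recover the minimality of the Veronese cone or the exact realization of minimizing cones \cite[Theorems 2 and 3]{Liu}. Those results are of independent interest, but Theorem \ref{main} does not depend on them.

\end{document}
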